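\documentclass{amsart}
\usepackage{amssymb,amsmath,a4wide,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

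\title[Type $A_1$ monodromy and the sign of the polarization]{Type $A_1$ automorphic Galois representations and the sign of the polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the compatible system attached to a regular algebraic polarized cuspidal automorphic representation of $\GL_n$ over a totally real field. Hui and Lee showed that if one member is irreducible, with connected monodromy group of type $A_1$ and few two-dimensional tensor factors, then the monodromy group is independent of $\lambda$, every member is irreducible, and almost every member is residually irreducible. We give a short proof, under a slightly weaker hypothesis. It uses no potential automorphy theorem, no big image theorem, and no classification of representations with a given formal character. The main point is that the monodromy group is determined by its maximal torus together with the sign of its invariant bilinear form.
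\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a totally real field. A regular algebraic cuspidal automorphic representation $\pi$ of $\GL_n(\A_K)$ gives rise to a compatible system of semisimple representations
\[
\{\rho_{\pi,\lambda}:\Gal_K\to\GL_n(\overline E_\lambda)\}_\lambda,
\]
indexed by the finite places of a number field $E$. One expects each $\rho_{\pi,\lambda}$ to be irreducible. One also expects the Zariski closure $\bG_\lambda$ of its image, the \emph{algebraic monodromy group}, not to depend on $\lambda$. For polarized $\pi$, irreducibility is known for infinitely many $\lambda$ \cite{PT15}, and for almost all $\lambda$ when $n\leq6$ \cite{Hui23}. Hui and Lee \cite{HL24} confirmed both expectations for all $\lambda$ when a single $\bG_{\lambda_0}$ is suitably built from copies of $\SL_2$. The purpose of this article is to give a simpler proof of their theorem.

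A reductive group is of \emph{type $A_1$} if its Lie algebra has no simple factor other than $\mathfrak{sl}_2$. Suppose that $\bG_{\lambda_0}$ is connected, irreducible and of type $A_1$. Its derived group $\bG_{\lambda_0}^{\der}$ is then conjugate to the image $H$ of
\begin{equation}\label{R}
R=\Sym^{k_1}\otimes\cdots\otimes\Sym^{k_r}:\SL_2^r\longrightarrow\GL_n
\end{equation}
for some positive integers $k_1,\dots,k_r$ with $n=\prod_i(k_i+1)$.

\begin{theorem}\label{main}
Let $K$ be totally real and let $\pi$ be a regular algebraic polarized cuspidal automorphic representation of $\GL_n(\A_K)$. Assume that for some place $\lambda_0$ of $E$:
\begin{enumerate}[\normalfont(a)]
\item $\rho_{\pi,\lambda_0}$ is irreducible;
\item $\bG_{\lambda_0}$ is connected and of type $A_1$;
\item at most two of the integers $k_i$ in \eqref{R} are equal to $1$.
\end{enumerate}
Then:
\begin{enumerate}[\normalfont(i)]
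\item for any choice of embeddings $\overline E_\lambda\hookrightarrow\C$, the groups $\bG_{\lambda,\C}$ are all conjugate in $\GL_{n,\C}$;
\item $\rho_{\pi,\lambda}$ is irreducible for every $\lambda$;
\item the semisimplified reduction $\Gal_K\to\GL_n(\overline\F_\lambda)$ of $\rho_{\pi,\lambda}$ is irreducible for all but finitely many $\lambda$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{HL24}, which assumes either that at most one $k_i$ equals $1$, or that $r=2$ and $k_1=k_2=1$ (the case of $\SO_4$). Condition (c) is automatic if $8\nmid n$.

In \cite[Theorem 1.3]{HL24} the polarization hypothesis is removed when $K=\Q$ or $n$ is odd. A theorem of Patrikis \cite{Pat15} makes this restriction unnecessary.

\begin{corollary}\label{nopol}
Theorem \ref{main} remains true without the assumption that $\pi$ is polarized.
\end{corollary}

The proof in \cite{HL24} first moves $\lambda_0$ to a large prime, using the irreducibility theorem of \cite{PT15}, the formal bi-character \cite{Hui13} and a classification of Larsen and Pink \cite{LP90}. It then places the three-dimensional factors of the adjoint representation in new compatible systems. This takes Hodge--Tate lifts \cite{Pat19}, the big image theorems of \cite{Hui23} and potential automorphy \cite{BLGGT14}. The roots of $\bG_\lambda$ are read off from the new systems. Assertion (iii) and the case of $\SO_4$ are deduced from \cite{Hui23}.

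Later, Hui and Lee classified all representations of semisimple Lie algebras with the same weights as \eqref{R} \cite{HL25}, and Hui and Yu extended the classification to type $A$ \cite{HY26}. When all $k_i$ are odd and at most one equals $1$, the classification and \cite{Hui13} give (i) and (ii) directly. When some $k_i$ is even, these papers again use potential automorphy and big images. They also treat systems not known to be automorphic, which we do not. According to \cite[\S1]{Lee26}, OpenAI has announced the $\lambda$-independence of the isomorphism class of $\bG_\lambda^\circ$ for general pure, integral compatible systems. We have not examined that work and do not use it. The general results on residual irreducibility in \cite{PSW18,BH26} concern sets of primes of density one, and so do not give (iii).

Our proof stays inside the given compatible system. By a theorem of Serre, the groups $\bG_\lambda$ share a maximal torus. This is not enough: the images of $\SL_2$ under $\Sym^{2m}$ and under $\Sym^m\oplus\Sym^{m-1}$ share a maximal torus, and so do $\SO_4$ and $\mathrm{Sp}_4$. But by the sign theorem of Bella\"iche and Chenevier \cite{BC11}, the groups $\bG_\lambda^{\der}$ are either all orthogonal or all symplectic. This excludes both ambiguities, since $\Sym^m\oplus\Sym^{m-1}$ is neither orthogonal nor symplectic. We show by a short computation with roots that it excludes every other ambiguity as well. The sign theorem is one of the standard properties of $\rho_{\pi,\lambda}$ listed in \cite[Theorem 2.1.1]{BLGGT14}, and it already enters \cite{HL24} through \cite{PT15}.

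For (iii) we use a Frobenius element with $n$ distinct eigenvalues modulo $\lambda$. It forces any Galois-stable subspace of the reduction to be stable under a Cartan subalgebra of $\mathfrak{sl}_2^r$. So it suffices to prove that each copy of $\mathfrak{sl}_2$ is irreducible modulo $\lambda$. That is a question about characters, which class field theory answers.

Several ingredients have precedents. The sign is used to constrain the constituents of $\rho_{\pi,\lambda}$ in small dimension in \cite{CG13,Hui23}. Proposition \ref{rigid} could be deduced from the list in \cite[Theorem 1.1]{HL25}. Our direct proof starts, as that paper does, from the symmetries of the box of weights, and arguments close to Lemmas \ref{shape} and \ref{span} appear in \cite[\S2]{HY26} and \cite[\S3]{Lee26}. Lemma \ref{centre} is a familiar determinant argument, which replaces \cite{Hui13} in our setting. Lemma \ref{chars} follows the method of Serre \cite{Ser72}, as applied to modular forms in \cite{Rib85,Dim05}.

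Section \ref{prelim} states the results quoted in the proof of Theorem \ref{main}. Section \ref{group} contains the group theory. Theorem \ref{main} is proved in Section \ref{proof}, and Corollary \ref{nopol} in Section \ref{pol}. We do not revisit the application to modular forms in \cite[Theorem 1.4]{HL24}.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}
We regard $E\subset\overline\Q\subset\C$. For each $\lambda$, with residue characteristic $\ell$, we fix an isomorphism $\overline E_\lambda\cong\C$ over $E$. Through it we view $\bG_\lambda$ as a subgroup of $\GL_{n,\C}$, and algebraic numbers as elements of $\overline E_\lambda$. ``Almost all'' means all but finitely many. A non-zero algebraic number is a unit at almost all $\lambda$.

Frobenius elements are geometric, and correspond to uniformizers under class field theory. A bilinear form has \emph{sign} $+1$ if it is symmetric and $-1$ if it is alternating. The invariant bilinear form on the irreducible representation $\bigotimes_i\Sym^{m_i}$ of $\SL_{2,\C}^r$ is unique up to a scalar, and has sign $(-1)^{\sum m_i}$.

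\subsection{Automorphic Galois representations}
Over a totally real field $K$, the representation $\pi$ is \emph{polarized} if $\pi\cong\pi^\vee\otimes(\xi\circ\det)$ for a Hecke character $\xi$ such that $\xi_v(-1)$ is the same for all $v\mid\infty$. From now on we write $\rho_\lambda=\rho_{\pi,\lambda}$.

\begin{theorem}[{\cite[Theorem 2.1.1]{BLGGT14}}]\label{aut}
Let $\pi$ be regular algebraic, polarized and cuspidal, and let $S$ be the set of finite places at which $\pi$ or $K/\Q$ is ramified.
\begin{enumerate}[\normalfont(1)]
\item For $v\notin S$ there is $P_v\in E[X]$ such that, whenever $v\nmid\ell$, the representation $\rho_\lambda$ is unramified at $v$ and $\rho_\lambda(\Frob_v)$ has characteristic polynomial $P_v$. The roots of $P_v$ all have the same complex absolute value.
\item There is an even integer $M>0$, independent of $\lambda$, such that $\rho_\lambda(\sigma)^M$ is unipotent for every $\sigma$ in an inertia group at a finite place not dividing $\ell$.
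\item At each place $w\mid\ell$, the representation $\rho_\lambda$ is de Rham, and it is crystalline if $w\notin S$. Its Hodge--Tate numbers are bounded independently of $\lambda$.
\item There is $\delta\in\{\pm1\}$, independent of $\lambda$, such that $\rho_\lambda$ preserves up to scalars a non-degenerate bilinear form of sign $\delta$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) come from purity and local-global compatibility. Part (4), due to Bella\"iche and Chenevier \cite{BC11}, does not assume irreducibility. It is stated in \cite{BLGGT14} as ``total oddness'', and we recall the translation. Let $\epsilon$ be the cyclotomic character, let $\xi_\lambda$ be the Galois character attached to $\xi$, and put $\nu_\lambda=\epsilon^{1-n}\xi_\lambda$. For a complex conjugation $c$, total oddness provides a non-degenerate symmetric pairing with
\[
\langle\rho_\lambda(\sigma)x,\rho_\lambda(c\sigma c)y\rangle=\nu_\lambda(\sigma)\langle x,y\rangle\qquad(\sigma\in\Gal_K).
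\]
The form $\langle x,\rho_\lambda(c)y\rangle$ then has multiplier $\nu_\lambda$ and sign $\nu_\lambda(c)$. This sign does not depend on $\lambda$, because $\xi$ is an integral power of the norm times a character of finite order.

\subsection{Algebraic monodromy groups}
As $\rho_\lambda$ is semisimple, $\bG_\lambda$ is reductive.

\begin{theorem}[{Serre \cite{Ser81}; see also \cite[\S6]{LP92}}]\label{serre}
In a semisimple compatible system, if one $\bG_\lambda$ is connected then all are. The maximal tori of the groups $\bG_\lambda$ are all conjugate in $\GL_{n,\C}$.
\end{theorem}

\subsection{Characters}
We need one classical fact in characteristic zero and one in characteristic $\ell$.

\begin{proposition}[{\cite[Chapters II and III]{Ser98}}]\label{HT}
Let $K$ be totally real. A continuous character $\Gal_K\to\overline\Q_\ell^\times$ that is Hodge--Tate at all places above $\ell$ is an integral power of $\epsilon$ times a character of finite order.
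\end{proposition}

\begin{theorem}[{Fontaine--Laffaille \cite[Th\'eor\`eme 5.3 and \S8]{FL82}}]\label{FL}
Let $F/\Q_\ell$ be finite and unramified. Consider a crystalline $\overline\Q_\ell$-representation of $\Gal_F$ with all Hodge--Tate numbers in $[-b,b]$, where $b$ is an integer and $\ell>2b+2$. Let $\chi$ be a one-dimensional constituent of its reduction, viewed as a character of $F^\times$. Then there are integers $a_\tau\in[-b,b]$, indexed by the embeddings $\tau:F\to\overline\Q_\ell$, such that $\chi(y)$ is the reduction of $\prod_\tau\tau(y)^{a_\tau}$ for all $y\in\mathcal O_F^\times$.
\end{theorem}

\section{Formal character and sign}\label{group}

In this section we work over $\C$. Let $V=\C^n$, and let $T\subset H$ be the image under $R$ of the diagonal torus of $\SL_2^r$. Identify the real span of the characters of $T$ with $\R^r$, in such a way that the roots of $H$ are the vectors $\pm e_i$. The weights of $V$ form the box
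\[
\Omega=\prod_{i=1}^r\Big\{-\frac{k_i}2,\,-\frac{k_i}2+1,\,\dots,\,\frac{k_i}2\Big\},
\]
and every weight space $V_\mu$ is a line.

\begin{proposition}\label{rigid}
Assume that at most two of the $k_i$ equal $1$. Let $G\subset\GL(V)$ be a connected semisimple group with maximal torus $T$. If $G$ preserves a non-degenerate bilinear form of sign $(-1)^{\sum k_i}$, then $G$ is conjugate to $H$.
\end{proposition}

Let $\Phi$ be the root system of $(G,T)$ and let $W$ be its Weyl group. Then $\Phi$ is reduced and spans $\R^r$. Since $\mathrm{Lie}(G)\subset\End(V)$, each root is a difference of two elements of $\Omega$. Write $(\ ,\ )$ for the standard inner product on $\R^r$.

\begin{lemma}\label{shape}
The group $W$ acts on $\R^r$ by signed permutations. Every root has the form $\pm e_i$, or $\pm2e_i$, or $\pm e_i\pm e_j$ with $i\neq j$ and $k_i=k_j$.
\end{lemma}

\begin{proof}
An element of $W$ preserves $\Omega$, so it permutes the edges of the convex hull of $\Omega$. Hence it sends $k_ie_i$ to some $\pm k_je_j$. It also preserves the lattice $\Z^r$ generated by differences of weights, so $k_i=k_j$. This proves the first assertion, and shows that $\langle\mu,\alpha^\vee\rangle=2(\mu,\alpha)/(\alpha,\alpha)$ for $\alpha\in\Phi$.

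A root $\alpha$ lies in $\Z^r$, and each $\langle e_i,\alpha^\vee\rangle$ is an integer. Thus $(\alpha,\alpha)\leq2|\alpha_i|$ for every non-zero coordinate $\alpha_i$, which leaves only the listed shapes. Finally, the reflection in $\pm e_i\pm e_j$ sends $e_i$ to $e_j$ or $-e_j$, which forces $k_i=k_j$.
\end{proof}

Call two distinct indices $i,j$ \emph{linked} if $e_i+e_j$ and $e_i-e_j$ are both roots. In that case $k_i=k_j$.

\begin{lemma}\label{span}
If no multiple of $e_i$ is a root, then $i$ is linked to some $j$.
\end{lemma}

\begin{proof}
Suppose not. After changing the signs of some basis vectors, there is a set of indices $J\ni i$ such that the roots with non-zero $i$th coordinate are exactly the $\pm(e_i-e_j)$ with $j\in J\setminus\{i\}$. These roots are orthogonal to $u=\sum_{j\in J}e_j$.

Let $\gamma$ be any root with $\gamma_j\neq0$ for some $j\in J\setminus\{i\}$. The transposition $s$ of the coordinates $i$ and $j$ lies in $W$ and fixes $u$, and $s\gamma$ has non-zero $i$th coordinate. Hence $(\gamma,u)=(s\gamma,u)=0$. So $u$ is orthogonal to every root, although $\Phi$ spans $\R^r$.
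\end{proof}

\begin{lemma}\label{bracket}
If $i$ and $j$ are linked and $k_i\geq2$, then $2e_i$ is a root.
\end{lemma}

\begin{proof}
Let $X_\alpha\in\mathrm{Lie}(G)$ be a root vector for $\alpha\in\Phi$. For $\mu\in\Omega$, the space $\bigoplus_{m\in\Z}V_{\mu+m\alpha}$ is a module for the copy of $\mathfrak{sl}_2$ attached to $\alpha$. Its weights have multiplicity one and the same parity, so it is irreducible. Therefore $X_\alpha V_\mu=V_{\mu+\alpha}$ whenever $\mu$ and $\mu+\alpha$ lie in $\Omega$.

Take $\alpha=e_i-e_j$, $\beta=e_i+e_j$, and a weight $\mu$ with $\mu_i=-k_i/2$ and $\mu_j=k_j/2$. Then $\mu+\alpha$ and $\mu+\alpha+\beta$ lie in $\Omega$, but $\mu+\beta$ does not. So $[X_\beta,X_\alpha]$ is non-zero on $V_\mu$, and $\alpha+\beta=2e_i$ is a root.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
We choose $r$ orthogonal roots $\beta_1,\dots,\beta_r$. Say that we are in the \emph{exceptional case} if there are linked indices $i,j$ with $k_i=k_j=1$. We then number them $1,2$ and put
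\[
\beta_1=e_1+e_2,\qquad\beta_2=e_1-e_2;
\]
by hypothesis, $k_i\geq2$ for all $i\geq3$. For every remaining index $i$ (that is, for every $i$ if we are not in the exceptional case), Lemmas \ref{span} and \ref{bracket} provide a root $\beta_i=c_ie_i$ with $c_i\in\{1,2\}$.

We claim that $\beta_i\pm\beta_j$ is never a root for $i\neq j$. In the exceptional case, the vectors $\beta_1\pm\beta_2$ are $2e_1$ and $2e_2$, which are not differences of weights. By Lemma \ref{shape}, the only other case to exclude is $\beta_i=e_i$, $\beta_j=e_j$. If one of $e_i\pm e_j$ were a root, then reflection in $e_j$ would show that $i$ and $j$ are linked. Since $\Phi$ is reduced, Lemma \ref{bracket} would give $k_i=k_j=1$. But for such a pair we chose $\beta_i$ and $\beta_j$ differently. This proves the claim.

The copies of $\SL_2$ attached to the $\beta_i$ therefore commute. They define a homomorphism $\varphi:\SL_2^r\to G$ that maps the diagonal torus onto $T$. Let $U\cong\bigotimes_i\Sym^{m_i}$ be an irreducible summand of $V$ under $\varphi$. It is a sum of lines $V_\mu$, and its set of weights is stable under $\mu\mapsto-\mu$. The given form pairs $V_\mu$ non-trivially with $V_{-\mu}$, so it is non-zero on $U$. Comparing signs gives $\sum m_i\equiv\sum k_i\pmod2$. Each weight $\mu$ of $U$ satisfies $\langle\mu,\beta_i^\vee\rangle\equiv m_i\pmod 2$. Letting $U$ vary, we obtain
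\begin{equation}\label{parity}
\sum_{i=1}^r\langle\mu,\beta_i^\vee\rangle\equiv\sum_{i=1}^rk_i\pmod2\qquad\text{for all }\mu\in\Omega.
\end{equation}

A root $\beta_i=c_ie_i$ contributes $2\mu_i/c_i$ to the left side, and no other term involves $\mu_i$. Applying \eqref{parity} to two weights that differ by $e_i$, we find that $c_i=1$. In the exceptional case, $\beta_1$ and $\beta_2$ together contribute $2\mu_1$. At $\mu=(k_1/2,\dots,k_r/2)$ the left side is then $\sum k_i-k_2=\sum k_i-1$, contradicting \eqref{parity}.

Hence $\beta_i=e_i$ for all $i$. By Lemma \ref{shape}, the claim and reducedness, $\Phi=\{\pm e_1,\dots,\pm e_r\}$, so $\varphi$ is surjective. Since $\langle\mu,\beta_i^\vee\rangle=2\mu_i$, the representations $\varphi$ and $R$ of $\SL_2^r$ have the same weights. They are therefore isomorphic, and their images $G$ and $H$ are conjugate.
\end{proof}

\begin{remark}
The proposition fails for $(k_1,k_2,k_3)=(1,1,1)$. The representation $\std\oplus\std^\vee$ of $\SL_4$ is symplectic, and its weights are the vertices of a cube.
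\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

Assume the hypotheses of Theorem \ref{main}. By Theorem \ref{serre}, every $\bG_\lambda$ is connected.

\subsection{Monodromy and irreducibility}

\begin{lemma}\label{centre}
For each $\lambda$, either $\bG_\lambda=\bG_\lambda^{\der}$ or $\bG_\lambda=\Gm\bG_\lambda^{\der}$, where $\Gm$ is the group of scalars.
\end{lemma}

\begin{proof}
Let $U$ be an irreducible summand of $\rho_\lambda$, of dimension $d$. The character $(\det U)^n(\det\rho_\lambda)^{-d}$ is Hodge--Tate, and its Frobenius values have absolute value $1$ by Theorem \ref{aut}(1). By Proposition \ref{HT} it has finite order. It is therefore trivial as a character of the connected group $\bG_\lambda$.

The connected centre $Z$ of $\bG_\lambda$ acts on $U$ through a character $z_U$, and we have shown that $z_U^{nd}=(\det|_Z)^d$. The character group of $Z$ is torsion-free, so $z_U$ does not depend on $U$. Thus $Z$ consists of scalars.
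\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
By Theorem \ref{serre}, we may conjugate so that $\bG_{\lambda_0}^{\der}=H$ and all the $\bG_\lambda$ have a common maximal torus $\bT\supset T$. By Lemma \ref{centre}, $(\bT\cap\SL_n)^\circ$ is a maximal torus of every $\bG_\lambda^{\der}$. Taking $\lambda=\lambda_0$ shows that it equals $T$.

By Theorem \ref{aut}(4), every $\bG_\lambda^{\der}$ preserves a non-degenerate form of sign $\delta$. Taking $\lambda=\lambda_0$ shows that $\delta=(-1)^{\sum k_i}$. By Proposition \ref{rigid}, every $\bG_\lambda^{\der}$ is conjugate to $H$.

It follows that all the $\bG_\lambda$ are conjugate to $H$ if $\bT\subset\SL_n$, and that all are conjugate to $\Gm H$ otherwise. Both groups are irreducible. Both are defined over $\Q$, so the choice of embeddings $\overline E_\lambda\hookrightarrow\C$ does not matter.
\end{proof}

\subsection{Residual irreducibility}
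Let $\overline\rho_\lambda$ be the reduction of $\rho_\lambda$ with respect to a stable lattice. Its constituents, and those of $\overline\rho_\lambda\otimes\overline\rho_\lambda^\vee$, do not depend on the lattice.

\begin{lemma}\label{chars}
There is a finite abelian extension $L/K$, unramified at the finite places outside $S$, such that for almost all $\lambda$, every one-dimensional constituent $\chi$ of $\overline\rho_\lambda\otimes\overline\rho_\lambda^\vee$ factors through $\Gal(L/K)$.
\end{lemma}

\begin{proof}
Fix a place $v\notin S$ above a prime $p$ that splits completely in $K$. Let $h$ be the class number of $K$, and let $x$ generate the ideal $v^h$. Fix an integer $b$ such that the Hodge--Tate numbers of all the $\rho_\lambda\otimes\rho_\lambda^\vee$ lie in $[-b,b]$. We may assume that $\ell>2b+2$ and that $\ell$ is prime to $p$ and $S$.

View $\chi$ as an id\`ele class character. Theorem \ref{FL} gives integers $a_\tau\in[-b,b]$, indexed by the embeddings $\tau:K\to\overline\Q\subset\overline E_\lambda$, such that $\chi$ is the reduction of $\prod_\tau\tau^{a_\tau}$ on $(\mathcal O_K\otimes\Z_\ell)^\times$. By Theorem \ref{aut}(2), $\chi^M$ is unramified at the finite places not dividing $\ell$. It is trivial at the real places, as $M$ is even. Also, $\chi(\Frob_v)$ is the reduction of a quotient $\theta$ of two roots of $P_v$. Since $\chi^M$ is trivial on the principal id\`ele $x$, the algebraic number
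\[
\theta^{hM}\prod_\tau\tau(x)^{Ma_\tau}-1
\]
reduces to zero in $\overline\F_\lambda$. This number lies in a finite set that depends on neither $\lambda$ nor $\chi$. After excluding finitely many $\lambda$, it is therefore equal to zero.

Now $|\theta|=1$ by Theorem \ref{aut}(1), and the $\tau(x)$ are real. Hence $\prod_\tau\tau(x)^{a_\tau}=\pm1$. Because $p$ splits completely, the $\tau(x)$ generate pairwise coprime proper ideals in the ring of integers of the Galois closure of $K$. So every $a_\tau$ is zero, and $\chi$ is unramified above $\ell$.

Thus $\chi$ is unramified at all finite places outside $S$, and $\chi^M$ is a character of the class group, so that $\chi^{hM}=1$. By class field theory, only finitely many cyclic extensions of $K$ have degree dividing $hM$ and are unramified at the finite places outside $S$. Take $L$ to be their compositum.
\end{proof}

Put $N=[L:K]$.

\begin{lemma}\label{test}
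There is a finite set $Q$ of finite places outside $S$ with the following properties. Every element of $\Gal(L/K)$ equals $\Frob_v$ for some $v\in Q$. For almost all $\lambda$ and all $v\in Q$, the matrix $\overline\rho_\lambda(\Frob_v)^N$ has $n$ distinct eigenvalues.
\end{lemma}

\begin{proof}
The $g\in\bG_{\lambda_0}$ such that $g^N$ has $n$ distinct eigenvalues form a Zariski open set. It is non-empty because the weights of $T$ have multiplicity one. As $\bG_{\lambda_0}$ is connected, the image under $\rho_{\lambda_0}$ of each coset of $\Gal_L$ is Zariski dense, and so meets this set. By the Chebotarev density theorem, each element of $\Gal(L/K)$ is the Frobenius of some $v\notin S$ for which the $n$ roots of $P_v$ have distinct $N$th powers. Choose one such $v$ for each element. These powers remain distinct modulo almost all $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
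We may assume that $n\geq2$. Fix $\lambda$ with $\ell>n$ for which the conclusions of Lemmas \ref{chars} and \ref{test} hold.

We first choose a lattice. By the proof of (i), we may assume that $\rho_\lambda$ takes values in the target of the isogeny
\[
\Gm\times\SL_2^r\longrightarrow\Gm H,\qquad(z,g)\longmapsto zR(g).
\]
The image of $\rho_\lambda$ is defined over a finite extension of $\Q_\ell$, and such a field has only finitely many extensions of bounded degree. So the preimage of $\rho_\lambda(\Gal_K)$ is a compact subgroup of $F^\times\times\SL_2(F)^r$ for some finite extension $F/\Q_\ell$. Its projection to each $\SL_2(F)$ stabilizes a lattice. After a change of basis in each factor, it lies in $\mathcal O_F^\times\times\SL_2(\mathcal O_F)^r$. We obtain a reduction $\overline\rho_\lambda$ on
\[
\overline V=\bigotimes_i\Sym^{k_i}(\overline\F_\lambda^{\,2}),
\]
all of whose values have the form $zR(g)$ with $z\in\overline\F_\lambda^\times$ and $g=(g_i)\in\SL_2(\overline\F_\lambda)^r$.

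Let $\fs_i\subset\End(\overline V)$ be the image of the $i$th copy of $\mathfrak{sl}_2$ under the differential of $R$. Since $\ell$ is odd and exceeds every $k_i$, we have $\fs_i\cong\mathfrak{sl}_2$, and $\overline V$ is irreducible under $\fs_1+\cdots+\fs_r$. Conjugation by $zR(g)$ acts on $\fs_i$ as $\mathrm{Ad}(g_i)$. So $\fs_i$ is a self-dual three-dimensional subrepresentation of $\overline\rho_\lambda\otimes\overline\rho_\lambda^\vee$.

For $v\in Q$, write $\overline\rho_\lambda(\Frob_v)=zR(g)$. By Lemma \ref{test}, each $g_i^N$ has two distinct eigenvalues. Hence $\Frob_v$ acts on $\fs_i$ with eigenvalues $1,t,t^{-1}$, where $t^N\neq1$. Its fixed line $\ft_{i,v}\subset\fs_i$ is a Cartan subalgebra.

We claim that $\fs_i$ is an irreducible representation of $\Gal_K$. If not, then by self-duality it contains a stable line. The character $\chi$ of any stable line factors through $\Gal(L/K)$ by Lemma \ref{chars}, so $\chi^N=1$. For every $v\in Q$, it follows that $\chi(\Frob_v)=1$ and that the line is $\ft_{i,v}$. Thus the stable line is unique, and $\chi=1$ by the choice of $Q$. But then $\Gal_K$ fixes a non-zero $X\in\ft_{i,v}$, and so it stabilizes each of the three eigenlines of $\mathrm{ad}(X)$ in $\fs_i$. This contradicts uniqueness and proves the claim.

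Finally, let $U\subset\overline V$ be a non-zero $\Gal_K$-stable subspace, and take $v\in Q$. Since $\overline\rho_\lambda(\Frob_v)$ has $n$ distinct eigenvalues, any endomorphism commuting with it is a polynomial in it, and therefore preserves $U$. In particular $\ft_{i,v}$ preserves $U$. So $\{X\in\fs_i:XU\subset U\}$ is a non-zero $\Gal_K$-stable subspace of $\fs_i$, and by the claim it equals $\fs_i$. This holds for every $i$, so $U=\overline V$.
\end{proof}

\section{Polarizability of $\pi$}\label{pol}

Let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n(\A_K)$, with $K$ totally real. We use two further facts.
\begin{enumerate}[\normalfont(1)]
\item By Clozel's purity lemma \cite[Lemme 4.9]{Clo90}, there is an integer $m$ such that the central character of $\pi\otimes|\det|^{(1-n)/2}$ is $|\cdot|^{nm/2}$ times a character of finite order.
\item If $\pi\cong\pi^\vee\otimes(\xi\circ\det)$ for a Hecke character $\xi$, then $\xi_v(-1)$ is the same for all $v\mid\infty$ \cite[Theorem 2.1]{Pat15}.
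\end{enumerate}

\begin{proof}[Proof of Corollary \ref{nopol}]
As in \cite[\S3]{HL24}, we show that (a) and (b) force $\pi$ to be polarized. The group $\Gm H$ preserves a non-degenerate form up to scalars. Hence $\rho_{\lambda_0}\cong\rho_{\lambda_0}^\vee\otimes\nu$ for a continuous character $\nu$ with $\nu^n=(\det\rho_{\lambda_0})^2$. The character $\det\rho_{\lambda_0}$ corresponds to the central character in (1), so $\nu\epsilon^{-m}$ has finite order. Thus $\nu$ comes from a Hecke character. By strong multiplicity one \cite{JS81}, $\pi$ is a twist of $\pi^\vee$. It is polarized by (2), and Theorem \ref{main} applies.
\end{proof}

\end{document}
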